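\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,d}
\newcommand{\proofpart}[1]{\par\smallskip\noindent\textbf{#1}\enspace\ignorespaces}
\title{A short proof of the momentum criterion for wave breaking\\
in the Camassa--Holm equation with linear dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Liu, Luo and Yin: for $\lambda\ne0$ and
$u_0\in H^s(\R)$, $s>5/2$, the solution of the Camassa--Holm equation with
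dispersion parameter $\lambda$ is global exactly when
$\lambda(u_0-u_0''+\lambda/2)\ge0$ everywhere. Blow-up comes from one
application of Jensen's inequality on one interval of labels. This step uses no
earlier blow-up criterion, no energy estimate and no analysis of global
solutions, and it gives an explicit bound on the lifespan. The criteria for the
periodic equation and for the modified Camassa--Holm equation follow as well.
\end{abstract}
\noindent\textbf{Keywords:} Camassa--Holm equation; wave breaking; momentum;
lifespan.
\tableofcontents

\setlength{\parskip}{3pt plus 0.5pt}
\section{Introduction}
\subsection{The equations and previous results}
We study the Camassa--Holm (CH) equation \cite{CH,FF}
\begin{equation}\label{eq:CH}
 u_t-u_{txx}+3uu_x+\lambda u_x=2u_xu_{xx}+uu_{xxx},\qquad u(0,\cdot)=u_0,
\end{equation}
on the line $\R$ or on a circle $\T$, with $\lambda\in\R$. Functions on $\T$ are
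regarded as periodic functions on $\R$, and $T^*$ is the lifespan of the strong
solution. Put
\begin{equation}\label{eq:mA}
 m=u+\frac\lambda2-u_{xx},\qquad A=u+\frac\lambda2-u_x,
 \qquad\text{so that}\qquad (e^xA)_x=e^xm,
\end{equation}
and write $m_0$, $A_0$ for the initial values. In terms of the momentum $m$,
equation \eqref{eq:CH} reads
\begin{equation}\label{eq:L}
 \cL m=0,\qquad\text{where}\quad \cL f=f_t+(uf)_x+u_xf .
\end{equation}
For $\lambda\ne0$ we also treat the modified equation (MOCH) of G\'orka and
Reyes \cite{GR},
\begin{equation}\label{eq:MOCH}
 \gamma_t+(u\gamma)_x=\frac{\gamma^2}2+\lambda u,\qquad
 u_{xx}-u=\gamma_x+\frac{\gamma^2}{2\lambda},\qquad \gamma(0,\cdot)=\gamma_0 .
\end{equation}

It is classical that momentum of one sign gives a global solution; see
Constantin and Escher \cite{CE1,CE2} for $\lambda=0$ and Constantin \cite{C}
for $\lambda>0$. For $\lambda=0$, McKean \cite{M1,M2} found that breaking occurs
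precisely when some positive momentum lies to the left of some negative
momentum. Jiang, Ni and Zhou \cite{JNZ} gave another proof of his theorem, and
Luo, Ye and Yin \cite{LYY} proved it for all $u_0\in H^s(\R)$, $s>5/2$.
Brandolese \cite{B}, for $\lambda=0$, and Brandolese and Cortez \cite{BC}, in
the presence of dispersion, showed that
\begin{equation}\label{eq:BC}
 u_0'(x_0)<-\left|u_0(x_0)+\frac\lambda2\right|\ \text{ at some point }x_0
 \quad\Longrightarrow\quad T^*<\infty .
\end{equation}

The closest work is that of Liu, Luo and Yin \cite{LLY}, who proved
Theorems~\ref{thm:line}--\ref{thm:MOCH} below. Their proof of necessity assumes
$T^*=\infty$ and has four stages. They apply \eqref{eq:BC} at every time. They
deduce that $u+\lambda/2$ has a fixed sign in all of space-time. They derive an
identity for the label derivative of $F=\int_0^t\!\dd r/q_\xi$, where $q$ is the
flow of $u$. Finally they bound the integral of $1/F$ through the growth of
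transported intervals, and reach a contradiction as $t\to\infty$. The proof in
\cite{LYY} also starts from \eqref{eq:BC} and an analysis of global solutions.

\subsection{Main results}
The first three statements are Theorems 1.1--1.3 of \cite{LLY}, with the same
hypotheses. Our contribution is their proof.

\begin{theorem}[The real line]\label{thm:line}
If $\lambda\ne0$ and $u_0\in H^s(\R)$, $s>5/2$, then $T^*=\infty$ if and only if
$\lambda m_0\ge0$ on $\R$.
\end{theorem}

\begin{theorem}[The circle]\label{thm:circle}
If $\lambda\in\R$ and $u_0\in H^s(\T)$, $s>5/2$, then $T^*=\infty$ if and only if
$m_0\ge0$ on $\T$ or $m_0\le0$ on $\T$.
\end{theorem}

\begin{theorem}[The modified equation]\label{thm:MOCH}
Let $\lambda\ne0$, $\gamma_0\in H^s$, $s>3/2$, and
$m_0=\lambda/2-\gamma_0'-\gamma_0^2/(2\lambda)$. On $\R$, the strong solution of
\eqref{eq:MOCH} is global if and only if $\lambda m_0\ge0$. On $\T$, it is
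global if and only if $m_0\ge0$ everywhere or $m_0\le0$ everywhere.
\end{theorem}

In all three, blow-up is obtained from the following estimate.

\begin{theorem}[A local bound on the lifespan]\label{thm:local}
Let $\lambda\in\R$ and $u_0\in H^s$, $s>5/2$, on $\R$ or $\T$. If $\mu,h>0$, and
if $m_0\le-\mu$ and $A_0\ge0$ on some interval of length $2h$, then
\begin{equation}\label{eq:life}
 T^*\le\frac{e^{1+h}}{\mu h^2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:two}
 A_0(x_1)>0>m_0(x_2)\ \text{ for some }x_1\le x_2
 \quad\Longrightarrow\quad T^*<\infty .
\end{equation}
\end{theorem}

\begin{remark}
Taking $x_1=x_2$ gives the one-point condition $u_0'<u_0+\lambda/2<u_0''$, which
does not require a negative slope. The qualitative statement \eqref{eq:two} can
also be deduced from \cite{LLY,LYY}. The bound \eqref{eq:life}, in which no norm
of $u_0$ appears, seems to be new. We do not treat the results of \cite{LLY} on
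the flow and the energy at the breaking time.
\end{remark}

\subsection{Motivation and strategy}
Let $\lambda>0$. Then $A_0$ is positive near $-\infty$, and by \eqref{eq:mA} it
is still positive where $m_0$ first becomes negative. So the interval required
in Theorem~\ref{thm:local} is already present at time zero. Positivity of $A$
persists along characteristics. On this interval the function
$w=q+\lambda t/2-\log q_\xi$ therefore satisfies the closed inequality
\[
 -\partial_\xi w_t(t,\xi)\ge\mu\int_\xi^\infty e^{w(t,\xi)-w(t,\eta)}\dd\eta .
\]
If $J$ is the mean of $w$ on the left half of the interval minus its mean on the
right half, Jensen's inequality gives $J'\ge ce^J$ with $c>0$. Hence $J$ cannot
stay finite for all time. This replaces all four stages described above.

Three ideas come from earlier work. The monotonicity of $e^qA$ along
characteristics is McKean's \cite[Section~2]{M1}; it also underlies
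\eqref{eq:BC}, and we reprove it in one line. The label derivative of
$\log q_\xi$, on an interval where the momentum has one sign, is used in
\cite{LLY,LYY}. Averaging against a weight and applying Jensen's inequality is a
standard way to prove blow-up, as in Kaplan \cite{K}. What we add is the choice
of the interval and of the unknown $w$. With these, the only sign needed is one
that the equation preserves, and the inequality closes without any bound on the
solution.

\noindent The paper has two further sections.

\noindent\textbf{Section 2.} We quote the local theory and rewrite CH as three
identities in the labels.

\noindent\textbf{Section 3.} We prove Theorem~\ref{thm:local} and deduce the
other theorems.

\section{Preliminaries}
Throughout this section $\lambda\in\R$ and $u_0\in H^s$, $s>5/2$, on either
domain.

\subsection{Local solutions}
The following standard lemma is the only result about CH that we quote. See
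\cite[Theorem~2.1]{BC} for the line and \cite{CE2,D,Mi} for the circle, where
$\lambda$ is removed by passing to $u(t,x-\lambda t/2)+\lambda/2$.

\begin{lemma}[Local theory]\label{lem:lwp}
Problem \eqref{eq:CH} has a unique maximal solution
$u\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$. Its $H^1$ norm is constant, so
$u$ is bounded on $[0,T^*)\times\R$. If $T^*<\infty$, then
$\liminf_{t\uparrow T^*}\inf_xu_x(t,x)=-\infty$.
\end{lemma}

In particular, a finite lifespan always means wave breaking.

\subsection{The flow and the momentum}
Define the flow by $q_t=u(t,q)$, $q(0,\xi)=\xi$, and write $f\circ q$ for
$f(t,q(t,\xi))$. The functions $u,u_x,u_{xx}$ are continuous and bounded on
$[0,\tau]\times\R$ for each $\tau<T^*$. Hence $q$ and $q_\xi$ are $C^1$ in
$(t,\xi)$, each $q(t,\cdot)$ is an increasing diffeomorphism of $\R$, and
\begin{equation}\label{eq:flow}
 \partial_t\log q_\xi=u_x\circ q,\qquad
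 q-\xi\ \text{ and }\ \log q_\xi\ \text{ are bounded on }[0,\tau]\times\R .
\end{equation}
We recall the classical transport law, with a proof valid at this regularity.

\begin{lemma}[Transport]\label{lem:transport}
Let $f,g$ be continuous on $[0,T)\times\R$, $T\le T^*$, with $\cL f=g$ in
distributions. Then $\partial_t\bigl[(f\circ q)q_\xi^2\bigr]=(g\circ q)q_\xi^2$.
In particular,
\begin{equation}\label{eq:transport}
 (m\circ q)\,q_\xi^2=m_0 .
\end{equation}
\end{lemma}

\begin{proof}
Given $\varphi\in C_c^1(\R)$, define the $C^1$ function $\psi$ by
$\psi\circ q=\varphi(\xi)q_\xi$. Then $\psi_t+u\psi_x=u_x\psi$, so testing
$\cL f=g$ gives $\frac d{dt}\int f\psi\dd x=\int g\psi\dd x$. Substitute
$x=q(t,\xi)$ and use that $\varphi$ is arbitrary.
\end{proof}

\subsection{A closed system in the labels}
Set
\begin{equation}\label{eq:def}
 E=e^{-q-\lambda t/2},\qquad \beta=\frac{A\circ q}{E},\qquad
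 w=q+\frac{\lambda t}2-\log q_\xi .
\end{equation}
At $t=0$ we have $w=\xi$ and $\beta=e^\xi A_0$.

\begin{lemma}[The label system]\label{lem:system}
On $[0,T^*)\times\R$,
\begin{equation}\label{eq:system}
 w_t=\beta E,\qquad
 \beta=\int_{-\infty}^\xi m_0e^{w}\dd\eta,\qquad
 E=\int_\xi^\infty e^{-w}\dd\eta .
\end{equation}
Moreover, $\beta$ is nondecreasing in $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, $w_t=A\circ q=\beta E$. Next,
$E_\xi=-q_\xi E=-e^{-w}$, while \eqref{eq:mA} and \eqref{eq:transport} give
\[
 \beta_\xi=e^{q+\lambda t/2}(m\circ q)\,q_\xi=m_0e^w .
\]
On compact time intervals, $\beta$ and $e^w$ are $O(e^\xi)$, while $E$ and
$e^{-w}$ are $O(e^{-\xi})$, by \eqref{eq:flow}. This yields the two integral
formulas. It also allows us to differentiate the formula for $\beta$ in $t$ and
to integrate by parts:
\[
 \beta_t=\int_{-\infty}^\xi m_0e^w\,w_t\dd\eta
 =\int_{-\infty}^\xi\beta_\eta\,\beta E\dd\eta
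 =\frac12\beta^2E+\frac12\int_{-\infty}^\xi\beta^2e^{-w}\dd\eta\ge0 .\qedhere
\]
\end{proof}

\section{Momentum characterizations of global existence}
\subsection{The bound on the lifespan}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
After a translation, the interval is $[0,2h]$. By Lemma~\ref{lem:system},
$\beta\ge0$ there for all $t<T^*$. So \eqref{eq:system} gives
\begin{equation}\label{eq:key}
 -\partial_\xi w_t=-m_0e^wE+\beta e^{-w}
 \ge\mu\int_\xi^\infty e^{w(t,\xi)-w(t,\eta)}\dd\eta>0,
 \qquad 0\le\xi\le2h .
\end{equation}
Let
\[
 J(t)=\frac1h\int_0^hw(t,\xi)\dd\xi-\frac1h\int_h^{2h}w(t,\eta)\dd\eta,
 \qquad J(0)=-h .
\]
Integrate by parts, and then use \eqref{eq:key}, keeping only $\xi\le h$ and
$h\le\eta\le2h$:
\begin{align*}
 J'(t)&=\int_0^{2h}\frac{\min\{\xi,2h-\xi\}}h\,(-\partial_\xi w_t)\dd\xi\\
 &\ge\mu\int_0^h\!\int_h^{2h}
 \exp\Bigl(\log\frac\xi h+w(t,\xi)-w(t,\eta)\Bigr)\dd\eta\dd\xi
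 \ \ge\ \mu h^2e^{J(t)-1}.
\end{align*}
The last step is Jensen's inequality on the square $[0,h]\times[h,2h]$, where
$\log(\xi/h)$ has mean $-1$. Thus $(e^{-J})'\le-\mu h^2/e$, and
\[
 0<e^{-J(t)}\le e^h-\frac{\mu h^2}{e}\,t\qquad(0\le t<T^*).
\]
This proves \eqref{eq:life}.

For \eqref{eq:two}, let $c=\inf\{x\ge x_1:m_0(x)<0\}$. On $[x_1,c)$ we have
$(e^xA_0)'=e^xm_0\ge0$, so $A_0(c)>0$. There are points with $m_0<0$ arbitrarily
close to $c$. By continuity, a small interval around one of them satisfies the
hypotheses of \eqref{eq:life}.
\end{proof}

\subsection{The real line}
The reflection $u(t,x)\mapsto-u(t,-x)$ replaces $\lambda$ by $-\lambda$ and
$m(t,x)$ by $-m(t,-x)$. It preserves \eqref{eq:L} and the lifespan, on both
domains.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
By reflection we may take $\lambda>0$.
\proofpart{Sufficiency.}
This is the classical argument, and it works on both domains. If $m_0\ge0$, then
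$m\ge0$ by \eqref{eq:transport}. Hence
\[
 u+\frac\lambda2-u_x=\int_{-\infty}^xe^{y-x}m\dd y\ge0,\qquad
 u+\frac\lambda2+u_x=\int_x^\infty e^{x-y}m\dd y\ge0 .
\]
So $|u_x|\le u+\lambda/2$, which is bounded, and $T^*=\infty$ by
Lemma~\ref{lem:lwp}.
\proofpart{Necessity.}
Suppose $m_0(x_2)<0$. Since $A_0(x)\to\lambda/2>0$ as $x\to-\infty$, there is
$x_1\le x_2$ with $A_0(x_1)>0$. By \eqref{eq:two}, $T^*<\infty$.
\end{proof}

\subsection{The circle}
\begin{proof}[Proof of Theorem~\ref{thm:circle}]
If $m_0$ has one sign, the sufficiency argument above applies to $u$ or to its
reflection. Suppose that $m_0$ takes both signs. After a reflection,
$\int_\T m_0\ge0$. Since $A_0+A_0'=m_0$, the function $A_0$ has nonnegative mean
and is not identically zero. So $A_0(x_1)>0$ for some $x_1$. By periodicity,
$m_0(x_2)<0$ for some $x_2\ge x_1$, and \eqref{eq:two} gives $T^*<\infty$.
\end{proof}

\subsection{The modified equation}
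A strong solution of \eqref{eq:MOCH} is one with
$\gamma\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$. The correspondence with CH is
due to G\'orka and Reyes \cite{GR}, and the equality of the lifespans is
\cite[Lemma~2.9]{LLY}. We include a proof of both.

We use one standard fact about transport equations. Let $s>3/2$,
$\gamma_0\in H^s$, and let $u\in C([0,T);H^{s+1})$ be given. Then the first
equation of \eqref{eq:MOCH} has a unique maximal strong solution on some
$[0,T_1)\subset[0,T)$, and $\gamma$ is unbounded on $[0,T_1)\times\R$ if
$T_1<T$. This follows by Picard iteration and Gronwall's inequality from the
linear $H^s$ theory (\cite[Chapter~3]{BCD}, \cite{D}) and the estimate
$\norm{\gamma^2}_{H^s}\le C\norm{\gamma}_{L^\infty}\norm{\gamma}_{H^s}$.

\begin{proof}[Proof of Theorem~\ref{thm:MOCH}]
The second equation of \eqref{eq:MOCH} defines $u_0\in H^{s+1}$, whose momentum
is the stated $m_0$. Let $T^*$ be the CH lifespan of $u_0$. By
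Theorems~\ref{thm:line} and~\ref{thm:circle}, it suffices to show that the MOCH
lifespan is also $T^*$.

Let $\gamma$ solve the first equation of \eqref{eq:MOCH} for some
$u\in C([0,T);H^{s+1})\cap C^1([0,T);H^s)$, and put
$\delta=\gamma_x+\gamma^2/(2\lambda)+m-\lambda/2$. The second equation says that
$\delta=0$. Differentiating the first equation in $x$, and separately
multiplying it by $\gamma/\lambda$, we get
\[
 \cL\gamma_x=\gamma\gamma_x-u_{xx}\gamma+\lambda u_x,\qquad
 \cL\frac{\gamma^2}{2\lambda}=\frac{\gamma^3}{2\lambda}+u\gamma .
\]
Since $\cL(\lambda/2)=\lambda u_x$, these add up to
\begin{equation}\label{eq:delta}
 \cL\delta=\gamma\delta+\cL m .
\end{equation}
For a strong MOCH solution, $u$ has the regularity just assumed and $\delta=0$.
So $\cL m=0$, that is, $u$ is the CH solution, and the MOCH lifespan is at
most $T^*$.

Conversely, take the CH solution $u$ and solve the first equation of
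\eqref{eq:MOCH} on its maximal interval $[0,T_1)\subset[0,T^*)$. Then
$\cL\delta=\gamma\delta$ and $\delta(0,\cdot)=0$, so $\delta=0$ by
Lemma~\ref{lem:transport}. Thus $\gamma$ solves MOCH. At a maximum point of
$|\gamma(t,\cdot)|$ we have $\gamma_x=0$, and therefore
$\gamma^2=\lambda^2-2\lambda m$. As $m$ is bounded on $[0,\tau]\times\R$ for
every $\tau<T^*$, this forces $T_1=T^*$.
\end{proof}

\end{document}
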